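\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainThm}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Std}{\mathsf{Std}}
\newcommand{\hw}{\mathsf{hw}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\no}{\mathsf n}
\newcommand{\ea}{\mathsf e}
\newcommand{\so}{\mathsf s}
\newcommand{\we}{\mathsf w}
\newcommand{\tN}{\mathtt N}
\newcommand{\tE}{\mathtt E}
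\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Levi multiplicities of matrix varieties, ribbons, and saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coordinate ring of a Levi-stable variety of matrices is a direct sum of irreducible representations. Which ones occur, and how often? For ``bicrystalline'' varieties, [Price--Stelzer--Yong '24] counts them by filtered RSK. We extend that rule to every Levi-stable ideal. We also prove that the multiplicities of every bicrystalline variety are saturated, which generalizes [Knutson--Tao '99] and is false for arbitrary Levi-stable varieties. The proof classifies the squarefree monomial ideals compatible with the bicrystal operators, using antidiagonals in ``ribbons''.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
Let $\bL$ be a Levi subgroup of $GL_m\times GL_n$, and let $\X\subseteq\Mat_{m,n}$ be an $\bL$-stable complex variety, possibly reducible. Write $c^\X_{\lambda|\mu}$ for the multiplicity in $\C[\X]$ of the irreducible representation of highest weight $(\lambda|\mu)$. Price, Stelzer and Yong \cite{PSY1} compute these numbers when $\X$ is \emph{bicrystalline}. This means that, for some term order, its standard monomials are closed under the bicrystal operators of \cite{DK,vL} belonging to $\bL$. Their sequel \cite{PSY2} treats bicrystalline ideals, finds new families of them, and shows that the hypothesis can fail.

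We strengthen their theorem in two ways. First, we remove the hypothesis. After a change in the meaning of ``standard'', filtered RSK computes the multiplicities for every $\bL$-stable ideal.

Second, we keep the hypothesis and draw a stronger conclusion. In \cite[Remark~1.13]{PSY1} it is speculated that, in good cases, the $c^\X_{\lambda|\mu}$ have the saturation, semigroup and saturated Newton polytope (SNP) properties. We prove saturation for \emph{every} bicrystalline variety, and all three properties for the irreducible ones. Nothing is assumed about the term order or the equations. Saturation was proved for Littlewood--Richardson coefficients by Knutson--Tao \cite{KT}, and for quiver semi-invariants by Derksen--Weyman \cite{DW}. Kushwaha--Raghavan--Viswanath \cite{KRV} proved it in the presence of a Schubert condition given by a $312$- or $231$-avoiding permutation, or a commuting product of these.

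\subsection{Highest-weight matrices and ribbons}
Fix $\mathbf I=\{0=i_0<\dots<i_r=m\}$ and $\mathbf J=\{0=j_0<\dots<j_s=n\}$. Put $I_a=(i_{a-1},i_a]$ and $J_b=(j_{b-1},j_b]$. The \emph{block} $(a,b)$ is $I_a\times J_b$. The block diagonal group $\bL=\prod_aGL(\C^{I_a})\times\prod_bGL(\C^{J_b})$ acts on $S=\C[z_{ij}]$ by $((g,h)f)(Z)=f(g^TZh)$. Let $\bU$ be its upper unitriangular subgroup. A \emph{dominant weight} is a pair $(\lambda|\mu)\in\Z_{\ge0}^m\times\Z_{\ge0}^n$ whose restrictions $\lambda^{(a)}$, $\mu^{(b)}$ to the $I_a$, $J_b$ are partitions.

Identify $M\in\cM:=\Mat_{m,n}(\Z_{\ge0})$ with the monomial $z^M$. Its \emph{weight} lists its row and column sums. The operators $e_i^{\sf row},f_i^{\sf row}$ ($i\notin\mathbf I$) and $e_j^{\sf col},f_j^{\sf col}$ ($j\notin\mathbf J$) divide $\cM$ into connected \emph{components}. A union of components is called \emph{closed}. The component of $M$ contains exactly one element $\hw(M)$ of the semigroup $\cH$ of \emph{highest-weight matrices}, defined by
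\[
\sum_{k\ge j}M_{i+1,k}\le\sum_{k>j}M_{i,k}\quad(i\notin\mathbf I),\qquad
\sum_{k\ge i}M_{k,j+1}\le\sum_{k>i}M_{k,j}\quad(j\notin\mathbf J).
\]
Filtered RSK sends $M$ to the highest-weight tableau-tuple $(T_\lambda|T_\mu)$ exactly when $M$ lies in $\cH_{\lambda|\mu}$, the part of $\cH$ of weight $(\lambda|\mu)$. See \cite[Corollary~5.8, Proposition~7.1]{PSY1}.

Let $\Std_<I$ be the set of standard monomials of an ideal $I$. If $I$ is $\bL$-stable, let $c^I_{\lambda|\mu}$ denote the multiplicities in $S/I$.

\begin{theorem}[{\cite[Main Theorem~1.11]{PSY1}; \cite{PSY2} for ideals}]\label{thm:PSY}
If $I$ is $\bL$-stable and $\Std_<I$ is closed, then $c^I_{\lambda|\mu}=\#(\cH_{\lambda|\mu}\cap\Std_<I)$.
\end{theorem}

\begin{definition}
A \emph{ribbon} is a sequence of blocks, each immediately north or east of the one before. A \emph{diagram} is a set of cells $D\subseteq[m]\times[n]$. An \emph{antidiagonal} is a sequence of cells, each strictly north and strictly east of the one before. Let $\ad_\rho(D)$ be the greatest length of an antidiagonal of $D$ inside the ribbon $\rho$. Write
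\[D'\trianglelefteq D\quad\text{if}\quad\ad_\rho(D')\le\ad_\rho(D)\text{ for every ribbon }\rho.\]
We apply this notation to matrices through their supports.
\end{definition}

\subsection{The main results}
Call a term order \emph{antidiagonal} (or \emph{diagonal}) if it selects that term of each $2\times2$ minor. Fix an antidiagonal order $\prec$.

\begin{definition}
A matrix $M\in\cM$ is \emph{$\bL$-standard} for $I$ if $z^{\hw(M)}$ is not the $\prec$-initial monomial of an element of $I^\bU$.
\end{definition}

\begin{MainThm}[The rule for all Levi-stable ideals]\label{thm:A}
Let $I\subseteq S$ be any $\bL$-stable ideal.
\begin{itemize}
\item[(I)] $c^I_{\lambda|\mu}=\#\{\bL\text{-standard }M:\mathsf{filterRSK}_{\mathbf I|\mathbf J}(M)=(T_\lambda|T_\mu)\}$.
\item[(II)] From generators of $I$ one can compute $M_1,\dots,M_p\in\cH$ such that $M$ is $\bL$-standard if and only if $\hw(M)-M_l\notin\cH$ for all $l$.
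\item[(III)] For every diagonal order $\prec'$,
\[\#(\cH_{\lambda|\mu}\cap\Std_\prec I)\le c^I_{\lambda|\mu}\le\#(\cH_{\lambda|\mu}\cap\Std_{\prec'}I).\]
\item[(IV)] If $\Std_\prec I$ is closed, it equals the set of $\bL$-standard matrices.
\end{itemize}
\end{MainThm}

\begin{example}
Let $\mathbf I=\{0,2\}$, $\mathbf J=\{0,1,2,3\}$ and $I=\langle q\rangle$, where $q=z_{11}z_{23}-z_{13}z_{21}$. Then $I^\bU=qS^\bU$, so in (II) only $M_1=\left[\begin{smallmatrix}0&0&1\\1&0&0\end{smallmatrix}\right]$ is needed. Hence $c^I_{22|121}=c^I_{21|111}=1$.

Here the count of Theorem~\ref{thm:PSY} is wrong for every term order. If $z_{13}z_{21}$ leads $q$, the only element $z_{21}z_{12}z_{22}z_{13}$ of $\cH_{22|121}$ is nonstandard. Otherwise both elements $z_{21}z_{12}z_{13}$ and $z_{11}z_{22}z_{13}$ of $\cH_{21|111}$ are standard.
\end{example}

\begin{MainThm}[Saturation]\label{thm:B}
Let $\X$ be any $\bL$-bicrystalline variety. For every dominant weight $(\lambda|\mu)$ and every integer $k\ge1$,
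\[c^\X_{k\lambda|k\mu}>0\iff c^\X_{\lambda|\mu}>0.\]
If $\X$ is irreducible, then $\{(\lambda|\mu):c^\X_{\lambda|\mu}>0\}$ is the set of all integer points of a rational polyhedral cone.
\end{MainThm}

The last sentence gives the semigroup property, and SNP for the highest weights in each degree. Example~\ref{ex:fail} shows that the bicrystalline hypothesis cannot be dropped here. Theorem~\ref{thm:B} follows from two combinatorial statements.

\begin{theorem}[Ribbon criterion]\label{thm:C}
Let $J\subseteq S$ be a monomial ideal whose set of standard monomials is closed. If $z^M\notin\sqrt J$ and $M'\trianglelefteq M$, then $z^{M'}\notin\sqrt J$. A squarefree monomial ideal has a closed set of standard monomials if and only if its Stanley--Reisner complex is a lower set for $\trianglelefteq$.
\end{theorem}

\begin{theorem}[Ribbon saturation]\label{thm:D}
Let $(\lambda|\mu)$ be dominant and $k\ge1$. For each $M\in\cH_{k\lambda|k\mu}$ there is $M'\in\cH_{\lambda|\mu}$ with $M'\trianglelefteq M$.
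\end{theorem}

\subsection{Application to determinantal varieties}
Theorem~\ref{thm:B} applies to the unions of matrix Schubert varieties in \cite[Main Theorem~1.14]{PSY1}. It also applies to the Gr\"obner-determinantal varieties of \cite{PSY2}, which include the closures of double Bruhat cells. For $\X=\Mat_{m,n}$, $r=2$ and $s=1$, it is the Knutson--Tao theorem, which our proof does not use.

\subsection{Organization}
Section~\ref{sec:back} lists the known facts we need. Section~\ref{sec:hw} proves Theorem~\ref{thm:A}. Section~\ref{sec:rib} proves Theorem~\ref{thm:C} by local moves on diagrams. Section~\ref{sec:grid} proves Theorem~\ref{thm:D} using lattices over a power series ring, and deduces Theorem~\ref{thm:B}. Section~\ref{sec:final} discusses the hypotheses.

\section{Background on crystals and posets}\label{sec:back}

The \emph{column word} of $M$ reads the rows from top to bottom, each from left to right, and records $M_{ij}$ copies of $j$. Its strictly decreasing subsequences correspond to the antidiagonals of $M$. The \emph{row word} is the column word of $M^T$. Write ``('' for each $i+1$ and ``)'' for each $i$ in the row word. Then $e_i^{\sf row}(M)=\varnothing$ exactly when every ``('' is matched.

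Knuth equivalence is preserved by concatenation and by restriction to an interval of letters. It preserves the greatest length of a strictly decreasing subsequence \cite[Chapter~3]{Fu}. The next statement combines the RSK bijection with the results of \cite{DK,vL}; see \cite[Section~4]{PSY1}. It also holds transposed.

\begin{theorem}\label{thm:knuth}
Two matrices are connected by row operators acting inside $I_a$ if and only if they agree outside the rows $I_a$, and their submatrices on the rows $I_a$ have Knuth equivalent column words.
\end{theorem}

The \emph{shape} of a finite poset is the partition $\nu$ such that $\nu'_1+\dots+\nu'_l$ is the greatest size of a union of $l$ antichains. Let $\Pi(M)$ be the poset with a chain of $M_{ij}$ elements in the cell $(i,j)$, in which $u<v$ for elements of different cells when $u$ is weakly northwest of $v$. Its antichains are antidiagonals. Greene's theorem (see \cite{BF}) and \cite[Proposition~5.7]{PSY1} give the following.

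\begin{theorem}\label{thm:greene}
If $\hw(M)$ has weight $(\lambda|\mu)$, then $\lambda^{(a)}$ and $\mu^{(b)}$ are the shapes of the parts of $\Pi(M)$ in the rows $I_a$ and the columns $J_b$.
\end{theorem}

A matrix $x$ is \emph{supported on} a poset if $x_{uv}=0$ unless $u<v$.

\begin{theorem}[Gansner \cite{Ga}, Saks; see \cite{BF}]\label{thm:GS}
The Jordan type of a generic complex matrix supported on a poset is the shape $\nu$ of that poset.
\end{theorem}

By specialization, any $x$ supported on the poset, over any field containing $\C$, satisfies
\begin{equation}\label{eq:GS}
\dim\ker x^l\ge\nu'_1+\dots+\nu'_l.
\end{equation}

\section{Highest-weight vectors and the proof of Theorem~\ref{thm:A}}\label{sec:hw}

Initial monomials of highest-weight vectors were described for tensor products by Howe--Tan--Willenbring \cite{HTW}. See Heuberger--Kalashnikov \cite{HK} for related work on quiver semi-invariants. We need the following version.

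\begin{lemma}\label{lem:init}
The $\prec$-initial monomials of elements of $S^\bU$ are exactly the $z^M$ with $M\in\cH$.
\end{lemma}
\begin{proof}
Let $i\notin\mathbf I$ and $E_i=\sum_jz_{ij}\,\partial/\partial z_{i+1,j}$. Suppose $e_i^{\sf row}(M)=\varnothing$. The bracketing pairs each factor $z_{i+1,j}$ of $z^M$ with a factor $z_{ij'}$ with $j'>j$. Replacing each pair by its $2\times2$ minor gives an element of $\ker E_i$ with initial monomial $z^M$.

Apply Theorem~\ref{thm:PSY} to $I=0$ and the Levi group whose only nontrivial block is $\{i,i+1\}$. It shows that in each weight the number of these $M$ is the dimension of $\ker E_i$. So $\ker E_i$ has no other initial monomials. The same holds for columns, so all initial monomials of $S^\bU$ lie in $\cH$. Equality follows from $\dim S^\bU_{\lambda|\mu}=\#\cH_{\lambda|\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\mathcal N\subseteq\cH$ be the set of initial exponents of $I^\bU$.

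(I) By complete reducibility and Lemma~\ref{lem:init},
\[c^I_{\lambda|\mu}=\dim S^\bU_{\lambda|\mu}-\dim I^\bU_{\lambda|\mu}=\#(\cH_{\lambda|\mu}\setminus\mathcal N).\]

(II) We use the usual method for subalgebra bases \cite[Chapter~11]{Stu}. Compute the Hilbert basis $h_1,\dots,h_e$ of $\cH$. By linear algebra, find weight vectors $f_l\in S^\bU$ with initial terms $z^{h_l}$. Define $\varphi:\C[y_1,\dots,y_e]\to S$ by $y_l\mapsto f_l$, and put $h(\alpha)=\sum\alpha_lh_l$. Order the monomials $y^\alpha$ by applying $\prec$ to $h(\alpha)$, breaking ties lexicographically. Call $y^\alpha$ \emph{reduced} if it is least in its fiber of $h$. Divisors of reduced monomials are reduced.

By repeatedly subtracting initial terms, each nonzero $f\in S^\bU$ can be written as $\varphi(g)$ with all monomials of $g$ reduced. Whenever the initial monomial $y^\alpha$ of a polynomial $g$ is reduced, $\varphi(g)$ has initial monomial $z^{h(\alpha)}$. Hence a reduced $y^\alpha$ lies in $\init(\varphi^{-1}I)$ exactly when $h(\alpha)\in\mathcal N$.

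Compute $\varphi^{-1}I$ by elimination. Let the $M_l$ be the $h(\alpha)$ for the reduced minimal generators $y^\alpha$ of its initial ideal. Then $\mathcal N\subseteq\bigcup_l(M_l+\cH)$. Equality holds because $I^\bU$ is an ideal of $S^\bU$.

(III) The lower bound holds because $\mathcal N$ is disjoint from $\Std_\prec I$.

For the upper bound, use the bilinear form on $S$ in which distinct monomials are orthogonal and $\langle z^M,z^M\rangle=\prod M_{ij}!$. The adjoint of $(g,h)$ is $(g^T,h^T)$. So $I^\perp$ is $\bL$-stable, and it has the same character as $S/I$. Therefore the elements $f$ of $(I^\perp)^\bU_{\lambda|\mu}$ have $c^I_{\lambda|\mu}$ distinct $\prec'$-\emph{least} monomials. These lie in $\cH$ by Lemma~\ref{lem:init}, since reversing $\prec'$ within each degree gives an antidiagonal order. They lie in $\Std_{\prec'}I$: if the least monomial of $f$ were the initial monomial of $g\in I$, then $\langle f,g\rangle\ne0$.

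(IV) By Theorem~\ref{thm:PSY} and (I), the inclusion $\cH\cap\Std_\prec I\subseteq\cH\setminus\mathcal N$ is an equality. A closed set is determined by its intersection with $\cH$.
\end{proof}

\section{Ribbons and the proof of Theorem~\ref{thm:C}}\label{sec:rib}

\subsection{Moves}
\begin{lemma}\label{lem:inv}
Each $\ad_\rho$ is constant on components.
\end{lemma}
\begin{proof}
The ribbon meets the rows $I_a$ in an interval of columns. By Theorem~\ref{thm:knuth}, a row operator inside $I_a$ therefore preserves the Knuth class of the column word of $M$ restricted to $\rho$. For column operators, transpose.
\end{proof}

The following moves are variants of the chute moves of Bergeron--Billey \cite{BB} and Rubey \cite{Ru}. For a single row of blocks they are closely related to the stylic monoid \cite{AR,AiR}.

\begin{definition}
Let $i'<i$ lie in the same $I_a$, and let $0\le j<j'\le n+1$. Cells outside the matrix are ignored. Suppose $D_0$ meets $[i',i]\times[j,j']$ in exactly the corners $(i',j)$ and $(i,j')$. Then any two of
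\[D_0,\qquad D_0\cup\{(i,j)\},\qquad D_0\cup\{(i',j')\}\]
differ by a \emph{move}. The transposed operations, for two columns in the same $J_b$, are also moves.
\end{definition}

\begin{lemma}\label{lem:move}
Suppose $D$ and $D'$ differ by a move, and let $k\ge1$. Some component contains matrices with supports $D$ and $D'$ whose nonzero entries are all at least $k$.
\end{lemma}
\begin{proof}
Give each cell of $D_0$ outside the rectangle the entry $k$. Let $x$ be the part of the column word contributed by those cells between $(i',j)$ and $(i,j')$. It has no letters in $[j,j']$. Take $l\ge\max(k,|x|)$. We claim that
\[j^{l+k}\,x\,(j')^{l+k},\qquad j^{l}\,x\,j^k(j')^{l+k},\qquad j^{l+k}(j')^k\,x\,(j')^{l}\]
are Knuth equivalent.

Row insert each word and watch the first row. A letter of $x$ below $j$ bumps a letter at most $j$, since a copy of $j$ is always present. A letter above $j'$ bumps another such letter or is appended. These bumps are the same for the three words. The letters after $x$ then bump all remaining letters above $j'$, from left to right, and nothing else. So the sequences of bumped letters agree. The final first rows agree too, because the words have equal content. This proves the claim.

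Delete the letters $0$ and $n+1$, if present. The three words then prescribe entries in the rectangle for the three diagrams. Apply Theorem~\ref{thm:knuth}.
\end{proof}

\subsection{Itineraries}
We next adapt the comparison network for longest subsequences (see Tiskin \cite{Ti}) to ribbons. An \emph{itinerary} from a block $\beta$ is a word in $\tE,\tN$ which, read as east and north steps between blocks, leaves the matrix exactly at its last step. Order itineraries lexicographically, with $\tE<\tN$.

Given $D$, label the four edges of each cell $c$ of $\beta$ by itineraries $\no(c),\ea(c),\we(c),\so(c)$ from $\beta$, working from northeast to southwest. An edge inside $\beta$ has a single label. An edge on the north (east) side of $\beta$ gets the label $\tN\omega$ ($\tE\omega$). Here $\omega$ is its label in the neighboring block, and is empty if there is no such block. At each cell put
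\begin{equation}\label{eq:rule}
(\we,\so)=\begin{cases}(\no,\ea)&\text{if }c\in D,\\(\min(\no,\ea),\max(\no,\ea))&\text{if }c\notin D.\end{cases}
\end{equation}
The \emph{signature} of $D$ records the multiset of labels on each block side that lies on the west or south boundary of the matrix. Such a side is \emph{sorted} if its labels weakly decrease from top to bottom, or from left to right.

Encode a ribbon $\gamma$ starting at $\beta$ by its word of steps followed by a letter $*$, where $\tE<*<\tN$. Each itinerary from $\beta$ is then greater or less than $\gamma$. For a vertex $v$ of a cell of $\beta$, let $f_D(v,\gamma)$ be the greatest length of an antidiagonal of $D$ inside $\gamma$ and northeast of $v$. Brackets $[\,\cdot\,]$ denote truth values.

\begin{lemma}\label{lem:drop}
Along an edge labelled $\omega$, the function $f_D(\cdot,\gamma)$ drops by $[\omega>\gamma]$ if the edge is traversed northward, and by $[\omega<\gamma]$ if it is traversed eastward.
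\end{lemma}
\begin{proof}
Induct from the northeast. On the north side of $\beta$, the claim is inherited from the next block if $\gamma$ begins with $\tN$. Otherwise $f_D$ is constant on that side, and all its labels exceed $\gamma$. The east side is similar.

At the corners of a cell $c$ we have $f_{SW}=f_{NE}+1$ if $c\in D$. If $c\notin D$, then $f_{SW}=\max(f_{NW},f_{SE})$, because an antidiagonal cannot contain both a cell due north of $c$ and a cell due east of it. These recursions give the drops prescribed by \eqref{eq:rule}.
\end{proof}

\begin{proposition}\label{prop:connect}
Diagrams with the same signature are connected by moves.
\end{proposition}
\begin{proof}
Call a cell $c$ \emph{good} if $\no(c)\ge\ea(c)$, with strict inequality when $c\in D$. At a good cell,
\[\no=\max(\we,\so),\qquad\ea=\min(\we,\so),\qquad c\in D\iff\we>\so.\]
So at most one diagram of a given signature has all cells good and all west and south boundary sides sorted. We show that moves reach such a diagram.

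List the labels down the west boundary, then rightward along the south boundary. Follow them by the $\no(c)$, in an order where each cell precedes those weakly northeast of it. Among the reachable diagrams of the given signature, choose $D$ with lexicographically greatest list, and then with fewest cells.

Suppose $c=(i,j)$ is not good, while all other cells weakly northeast of it are good. Put $P=\no(c)$ and $Q=\ea(c)$, so $P\le Q$. Reflection in an antidiagonal line exchanges $\tN$ and $\tE$, reverses the order, and preserves the set of moves. If $P$ begins with $\tN$, so does $Q$. So when constructing a move we may assume that $P$ begins with $\tE$.

Labels pass straight through good cells not in $D$, and $P$ cannot reach the north side of the block. Hence there is a nearest cell $(i',j)\in D$ above $c$, in the same block. On the east edges of column $j$, row $i'$ carries $P$, row $i$ carries $Q$, and the rows between carry labels at most $P$.

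Now move east. We keep the name of a label when its initial $\tE$ is removed at a block boundary; this does not affect comparisons. In the next column $y$, goodness gives $\no(i,y)\ge Q$. Going upward, each of $(i-1,y),\dots,(i',y)$ then has $\we\le\so$. So these cells are not in $D$, and labels pass straight through them. If $(i,y)\notin D$, repeat with the next column. Stop at the first $j'>j$ with $(i,j')\in D$. If there is none, put $j'=n+1$; in that case $P=Q=\tE\cdots\tE$. The rectangle $[i',i]\times[j,j']$ admits a move.

If $P=Q$, then $c\in D$. Deleting $c$ is a move which changes no label, contrary to the choice of $D$.

If $P<Q$, move to $(D\setminus\{c\})\cup\{(i',j')\}$. Previously $P$ ran along the left and top of the rectangle, and $Q$ along its bottom and right. Exchange them on these two routes. The labels crossing the left and right sides are at most $P$, and those crossing the top and bottom are at least $Q$. So the new labelling satisfies \eqref{eq:rule} for the new diagram. The boundary labels are unchanged, and the first change in the list is an increase of $\no(c)$. This is again a contradiction. Thus all cells are good.

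Finally suppose $P=\we(i-1,1)<Q=\we(i,1)$ within one block. Run the same eastward argument with $i'=i-1$ and $j=0$. Adding $(i-1,j')$ is a move which exchanges these two boundary labels, and so increases the list. The south boundary is handled by reflection. Hence all these sides are sorted.
\end{proof}

\begin{proposition}\label{prop:enlarge}
If $D'\trianglelefteq D$, then some $D''\supseteq D'$ has the same signature as $D$.
\end{proposition}
\begin{proof}
Place the signature of $D$ on the boundary, with all sides sorted. Work from southwest to northeast, one block at a time. If $c\in D'$ or $\we>\so$, put $c$ in $D''$ and set $(\no,\ea)=(\we,\so)$. Otherwise set $(\no,\ea)=(\so,\we)$. Then \eqref{eq:rule} holds for $D''$. It remains to show that the labels reaching the north and east sides of each block begin with $\tN$ and $\tE$, respectively. They can then be passed on to the next blocks, and they form the labelling of $D''$.

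For a ribbon $\gamma$ starting at $\beta$, define $h(\cdot,\gamma)$ on the vertices of $\beta$ as follows. It equals $\ad_\gamma(D)$ at the southwest corner, and it drops as in Lemma~\ref{lem:drop} for the new labels. This is consistent because $\{\we,\so\}=\{\no,\ea\}$ at each cell. We prove by induction on $\beta$:
\begin{itemize}
\item[($\dagger$)] The west and south sides of $\beta$ each carry the same multiset as for $D$, and $h\ge f_{D'}$ on them, for every $\gamma$.
\end{itemize}
The first half of ($\dagger$) implies $h=f_D$ at the endpoints of these sides.

Consider such a side on the boundary of the matrix. At either endpoint, the part of $\gamma$ to the northeast is a ribbon or is empty. So $f_D\ge f_{D'}$ there. Since the side is sorted, $h$ is first constant and then drops by $1$ at each step. Since $f_{D'}$ drops by $0$ or $1$ at each step, $h\ge f_{D'}$ on the whole side.

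Assume ($\dagger$) for $\beta$. The inequality passes to the northeast corner of each cell $c$ in turn. If $c\in D'$, both functions drop by exactly $1$ from its southwest to its northeast corner. If $c\notin D'$, then $\no\ge\ea$, so $h_{NE}$ equals $h_{NW}$ or $h_{SE}$; and $f_{D'}$ weakly decreases to the north and east. Thus $h\ge f_{D'}$ throughout $\beta$.

Take $\gamma=(\beta)$. Then $h=0$ at the northwest corner of $\beta$ and $h\ge0$ at its northeast corner. So no label on the north side begins with $\tE$. The labels leaving $\beta$ form the same multiset as for $D$. It follows that the north and east sides each carry the same multiset as for $D$, with the required first letters.

Let $\gamma'$ start at the north or east neighbor of $\beta$, and let $\gamma$ be $\beta$ followed by $\gamma'$. On the common side, $f_{D'}(\cdot,\gamma)=f_{D'}(\cdot,\gamma')$. The functions $h(\cdot,\gamma)$ and $h(\cdot,\gamma')$ also agree there: they have the same drops, and both start at $\ad_{\gamma'}(D)$. This gives ($\dagger$) for that side of the neighbor.
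\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Delta$ be the Stanley--Reisner complex of $\sqrt J$. Then $D\in\Delta$ exactly when all matrices with support $D$ are standard for $J$. Equivalently, there are standard matrices with support $D$ whose nonzero entries are all arbitrarily large. By Lemma~\ref{lem:move}, $\Delta$ is preserved by moves.

If $D\in\Delta$ and $D'\trianglelefteq D$, Propositions~\ref{prop:connect} and~\ref{prop:enlarge} give $D'\subseteq D''\in\Delta$. So $D'\in\Delta$. This proves the first assertion and one direction of the second. The other direction is Lemma~\ref{lem:inv}.
\end{proof}

\section{Grids of lattices and the proof of Theorem~\ref{thm:B}}\label{sec:grid}

Kapovich--Leeb--Millson \cite{KLM1,KLM2} prove the Knutson--Tao theorem by passing from a polygon in a building to a semistable configuration, rescaling, and returning by a fixed point. We follow that plan. The polygon is replaced by a grid of lattices, which controls all ribbons at once.

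Let $\Bbbk$ be a field containing $\C$, and put $\cO=\Bbbk[[t]]$ and $K=\Bbbk((t))$. The module $\bigoplus_i\cO/t^{\nu_i}$ has \emph{type} $\nu$. For a module $N$ of finite length, let $g(N)=\dim\ker t$; this is its least number of generators.

\subsection{Grids}
A \emph{bifiltered module} is a module $N$ of finite length with chains of submodules $0=R_0\subseteq\dots\subseteq R_r=N$ and $0=C_0\subseteq\dots\subseteq C_s=N$. Put
\[N_{ab}=(R_a\cap C_b)/(R_{a-1}\cap C_b+R_a\cap C_{b-1}).\]
This is a graded piece of both $R_a/R_{a-1}$ and $C_b/C_{b-1}$. Two chains of subspaces have a common adapted basis, so $N\cong\bigoplus N_{ab}$ over $\Bbbk$. In such a basis $t$ is triangular for the product order on blocks. A ribbon $\rho$ is convex in this order, so it determines a subquotient $N_\rho$ with pieces $N_{ab}$, $(a,b)\in\rho$.

\begin{lemma}\label{lem:glue}
Suppose there are filtered isomorphisms $N_\sigma\cong N'_\sigma$ for the maximal straight segments $\sigma$ of $\rho$, which agree on shared blocks. Then $N_\rho\cong N'_\rho$.
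\end{lemma}
\begin{proof}
Cut $\rho$ at a corner block $\beta$ into two ribbons $\rho',\rho''$ sharing $\beta$. If $\beta$ is minimal in $\rho$, then $N_\rho$ is the pushout of $N_{\rho'}\leftarrow N_\beta\to N_{\rho''}$. Otherwise $\beta$ is maximal, and $N_\rho$ is the pullback of $N_{\rho'}\to N_\beta\leftarrow N_{\rho''}$. By induction we get a filtered isomorphism inducing the given maps on blocks.
\end{proof}

For a matrix $Z$, let $Z_{ab}$ be its block $(a,b)$. Let $Z_\rho$ be its submatrix on the rows and columns meeting $\rho$, with all blocks outside $\rho$ replaced by zero.

\begin{definition}
A \emph{grid} for $Z\in\Mat_{m,n}(K)$ consists of $\cO$-lattices $A_{a,b}\subset K^{I_a}$ ($0\le b\le s$) and $B_{a,b}\subset K^{J_b}$ ($0\le a\le r$) such that, for each block,
\begin{equation}\label{eq:grid}
A_{a,b}=A_{a,b-1}+Z_{ab}B_{a,b},\qquad B_{a-1,b}=B_{a,b}\cap Z_{ab}^{-1}(A_{a,b-1}).
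\end{equation}
Equivalently, the lattices are nested and $Z_{ab}$ induces an isomorphism $B_{a,b}/B_{a-1,b}\to A_{a,b}/A_{a,b-1}$. The grid has \emph{type} $(\lambda|\mu)$ if each $A_{a,s}/A_{a,0}$ has type $\lambda^{(a)}$ and each $B_{r,b}/B_{0,b}$ has type $\mu^{(b)}$.
\end{definition}

Let $\rho$ be a ribbon. Put $A^\rho_a=A_{a,b-1}$, where $(a,b)$ is its westmost block in row $a$. Put $B^\rho_b=B_{a,b}$, where $(a,b)$ is its southmost block in column $b$. With $A^\rho=\bigoplus A^\rho_a$ and $B^\rho=\bigoplus B^\rho_b$, define
\[P^\rho=(A^\rho+Z_\rho B^\rho)/A^\rho.\]
Clearly $g(P^\rho)\le\rank Z_\rho$. Let $R_a\subseteq P^\rho$ consist of the classes that vanish in block rows $>a$. Let $C_b$ be the image of $\bigoplus_{b'\le b}B^\rho_{b'}$.

\begin{lemma}\label{lem:P}
We have $P^\rho_{ab}=0$ for $(a,b)\notin\rho$. There are filtered isomorphisms
\[R_a/R_{a-1}\cong A_{a,b''}/A_{a,b'-1},\qquad C_b/C_{b-1}\cong B_{a'',b}/B_{a'-1,b},\]
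where $\rho$ meets row $a$ in $[b',b'']$ and column $b$ in $[a',a'']$. On each block of $\rho$, the two identifications differ by the map induced by $Z_{ab}$.
\end{lemma}
\begin{proof}
The module $R_a\cap C_b$ is the image of the set $\mathcal E_{ab}$ of those $y\in B^\rho$ with $y_q=0$ for $q>b$ and $(Z_\rho y)_p\in A^\rho_p$ for $p>a$. For $(a,b)\in\rho$ we claim that
\[\Big\{(x,y_b):y\in\mathcal E_{ab},\ x\in A^\rho_a+\sum_{q<b}(Z_\rho)_{aq}y_q\Big\}=A_{a,b-1}\oplus B_{a,b}.\]
This is clear at the first block. After an east step, the first coordinate becomes $x+Z_{ab}y_b$ and the second is free. After a north step, $y_b$ must satisfy $x+Z_{ab}y_b=0$ for some such $x$, and the new first coordinate is free. In both cases \eqref{eq:grid} gives the claim.

Projection to row $a$ has kernel $R_{a-1}$ on $R_a$. By the claim, it maps $R_a\cap C_b$ onto $A_{a,b}/A^\rho_a$ for $b\in[b',b'']$. The image is zero for $b<b'$, and does not grow after $b''$. This proves the vanishing statement and the first isomorphism.

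The surjection $B^\rho_b\to C_b/C_{b-1}$ maps $B_{a,b}$ onto the image of $R_a\cap C_b$, for $a\in[a',a'']$. The resulting map $B_{a,b}\to P^\rho_{ab}\cong A_{a,b}/A_{a,b-1}$ is induced by $Z_{ab}$. Taking $a=a'$ and using the vanishing statement, we see that the surjection kills $B_{a'-1,b}$. Comparing lengths gives the second isomorphism.
\end{proof}

\subsection{From grids to highest-weight matrices}
The next construction is in the spirit of Steinberg's interpretation of the Robinson--Schensted correspondence \cite{St}.

\begin{proposition}\label{prop:tomatrix}
If $Z$ has a grid of type $(\lambda|\mu)$, then some $M'\in\cH_{\lambda|\mu}$ satisfies $\ad_\rho(M')\le\rank Z_\rho$ for all ribbons $\rho$.
\end{proposition}
\begin{proof}
Filter each $A_{a,s}/A_{a,0}$ and each $B_{r,b}/B_{0,b}$ by the kernels of the powers of $t$. This induces two filtrations on $A_{a,b}/A_{a,b-1}\cong B_{a,b}/B_{a-1,b}$. Choose a basis adapted to both. Give a basis vector of levels $l,l'$ the \emph{row key} $(a,l)$ and the \emph{column key} $(b,l')$. Order keys lexicographically. Let $\Pi$ be the union of these bases, with $u<v$ when both keys of $u$ are strictly smaller than those of $v$.

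Use Lemma~\ref{lem:P} to refine the two chains of $P^\rho$ by the induced kernel filtrations. Then $t$ lowers both refined chains strictly. A basis adapted to both has the same keys as the part of $\Pi$ in $\rho$. So $t$ is supported on that subposet. By \eqref{eq:GS}, its antichains have size at most $g(P^\rho)\le\rank Z_\rho$.

Take $\rho$ to be the whole row $a$, so that $P^\rho=A_{a,s}/A_{a,0}$. By \eqref{eq:GS}, a union of $l$ antichains has at most $\dim\ker t^l$ elements. The antichains with row keys $(a,1),\dots,(a,l)$ attain this bound. Hence this part of $\Pi$ has shape $\lambda^{(a)}$. Likewise column $b$ has shape $\mu^{(b)}$.

Order $\Pi$ linearly by row key, breaking ties by decreasing column key. Order it again with the keys interchanged. Break any remaining ties oppositely in the two orders. These orders give the rows and columns of a permutation matrix $W$ with $r\times s$ blocks and $\Pi(W)=\Pi$.

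Pad $W$ with zero rows and columns until its blocks are at least as large as the original ones. By Theorem~\ref{thm:greene}, $\hw(W)$ has weight $(\lambda|\mu)$, padded with zeros at the end of each block. Delete these extra zero rows and columns to obtain $M'$. Lemma~\ref{lem:inv} gives the bounds.
\end{proof}

\subsection{From highest-weight matrices to semistable points}
Let $Z$ be a matrix over a field $F$. A \emph{subrepresentation} $Y$ consists of subspaces $Y_a\subseteq F^{I_a}$ and $Y^b\subseteq F^{J_b}$ with $Z_{ab}Y^b\subseteq Y_a$ for all blocks. Let $\lambda(Y_a)$ be the maximum of $\sum_{i\in T}\lambda_i$ over the nonzero Pl\"ucker coordinates $p_T$ of $Y_a$. Let $\mu(Y^b)$ be the minimum of $\sum_{j\in T}\mu_j$ over those of $Y^b$. Following King \cite{Ki}, call $Z$ \emph{$(\lambda|\mu)$-semistable} if $\sum\lambda_i=\sum\mu_j$ and
\[\deg Y:=\sum_b\mu(Y^b)-\sum_a\lambda(Y_a)\le0\]
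for every subrepresentation. This condition is unchanged by scaling $(\lambda|\mu)$.

\begin{proposition}\label{prop:topoint}
For each $M\in\cH_{\lambda|\mu}$ there is a $(\lambda|\mu)$-semistable matrix $Z$ over $\C((t))$ with $\rank Z_\rho=\ad_\rho(M)$ for all ribbons $\rho$.
\end{proposition}
\begin{proof}
\emph{(A grid)}: Take $\Bbbk=\C$. Let $t$ act on $N=\C^{\Pi(M)}$ by a generic matrix supported on $\Pi(M)$. Bifilter $N$ by block rows and block columns. By Theorems~\ref{thm:greene} and~\ref{thm:GS}, $R_a/R_{a-1}$ has type $\lambda^{(a)}$, $C_b/C_{b-1}$ has type $\mu^{(b)}$, and $g(N_\rho)=\ad_\rho(M)$. Identify the first two modules with $A_{a,s}/A_{a,0}$ and $B_{r,b}/B_{0,b}$, where
\[A_{a,s}=\cO^{I_a},\quad A_{a,0}=\bigoplus_{i\in I_a}t^{\lambda_i}\cO,\quad B_{r,b}=\cO^{J_b},\quad B_{0,b}=\bigoplus_{j\in J_b}t^{\mu_j}\cO.\]
The induced filtrations define the intermediate lattices. Lift the isomorphism $B_{a,b}/B_{a-1,b}\cong N_{ab}\cong A_{a,b}/A_{a,b-1}$ to a map $Z_{ab}:B_{a,b}\to A_{a,b}$. Any choice of lifts gives a grid. By Lemmas~\ref{lem:glue} and~\ref{lem:P}, $P^\rho\cong N_\rho$, so $g(P^\rho)=\ad_\rho(M)$.

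\smallskip\noindent
\emph{(Semistability)}: Let $Y$ be a subrepresentation. Scale the Pl\"ucker coordinates of $Y_a$ to have least valuation $0$. Taking top exterior powers shows that $(Y_a\cap A_{a,s})/(Y_a\cap A_{a,0})$ has length
\[\max_T\Big(\sum_{i\in T}\lambda_i-\operatorname{val}p_T\Big)\le\lambda(Y_a).\]
By the same formula, $(Y^b\cap B_{r,b})/(Y^b\cap B_{0,b})$ has length at least $\mu(Y^b)$. Each $Z_{ab}$ induces an injection
\[(Y^b\cap B_{a,b})/(Y^b\cap B_{a-1,b})\hookrightarrow(Y_a\cap A_{a,b})/(Y_a\cap A_{a,b-1}).\]
Summing lengths over all blocks gives $\deg Y\le0$.

\smallskip\noindent
\emph{(Choice of lifts)}: Call $\rho$ \emph{tight} if $\rank Z_\rho=g(P^\rho)$. We must make all ribbons tight. For $\rho$ starting at $(a,b)$, put
\[F_\rho=\{((Z_\rho y)_a,y_b):Z_\rho y\text{ vanishes outside row }a\}\subseteq K^{I_a}\oplus K^{J_b}.\]
If $\rho$ is one block, $F_\rho$ is the graph of $Z_{ab}$. Otherwise let $\rho'$ be the rest of $\rho$. Then
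\[F_\rho=\begin{cases}\{(Z_{ab}y,y):(0,y)\in F_{\rho'}\}&\text{if the first step is north},\\
\{(x+Z_{ab}y,y):x\in\mathrm{pr}_1F_{\rho'},\ y\in K^{J_b}\}&\text{if it is east}.\end{cases}\]
Spaces of the first kind lie in the graph, and those of the second kind contain it. By induction, the $F_\rho$ with a given first block form a chain.

Adjust the lifts from northeast to southwest. At the block $(a,b)$, let $\Omega_\rho$ be the image of $F_\rho\cap(A_{a,b-1}\oplus B_{a,b})$ in $B_{a,b}/tB_{a,b}$. Since the $F_\rho$ form a chain, we can choose pairs $(x_l,y_l)\in A_{a,b-1}\oplus B_{a,b}$ such that the $y_l$ are a basis of $B_{a,b}$ and, for each $\rho$, the pairs lying in $F_\rho$ give a basis of $\Omega_\rho$. Subtract from $Z_{ab}$ the map $y_l\mapsto x_l$. The result is another lift. It has the same spaces $\Omega_\rho$, and the pairs become $(0,y_l)$. Hence
\begin{equation}\label{eq:omega}
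\dim_K\{y_b:y\in\ker Z_\rho\}\ge\dim\Omega_\rho.
\end{equation}
Later adjustments do not affect ribbons starting at $(a,b)$.

\smallskip\noindent
\emph{(Tightness)}: Let $\Gamma_\rho=B^\rho\cap Z_\rho^{-1}(A^\rho)$, with image $\overline\Gamma_\rho$ in $B^\rho/tB^\rho$. By the Smith normal form,
\[\dim\overline\Gamma_\rho-\dim_K\ker Z_\rho=\rank Z_\rho-g(P^\rho)\ge0,\]
and tightness implies $A^\rho\cap\im Z_\rho\subseteq tZ_\rho B^\rho$.

Induct on the length of $\rho$, which starts at $(a,b)$. Let $\tau$ be its part in rows $<a$, and $\pi$ its part in columns $>b$. Each is tight or empty. Let $y\in\Gamma_\rho$.

First, $y_b$ reduces into $\Omega_\rho$. This is clear if $\tau$ is empty. Otherwise let $\tau$ start at $(a-1,q)$. By tightness, the part of $Z_\rho y$ in rows $<a$ equals $tZ_\tau v$ for some $v\in B^\tau$. Since $v_q\in B_{a-1,q}$,
\[Z_{aq}v_q\in A_{a,q-1}=A_{a,b-1}+\sum_{b\le b'<q}Z_{ab'}B_{a,b'}.\]
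So $v$ extends to an element of $B^\rho$ with $(Z_\rho v)_a\in A_{a,b-1}$. Then $Z_\rho(y-tv)$ vanishes outside row $a$ and lies in $A^\rho$, as needed.

Second, the part of $y$ in columns $>b$ lies in $\Gamma_\pi$. Let $(p,b)$ be the top block of $\rho$ in column $b$. The conditions on $y$ in rows $a,\dots,p+1$ force $y_b\in B_{p,b}$. So $Z_{pb}y_b\in A_{p,b}=A^\pi_p$, which gives the assertion.

Thus $\overline\Gamma_\rho\subseteq\Omega_\rho\oplus\overline\Gamma_\pi$. By \eqref{eq:omega} and the tightness of $\pi$,
\[\dim\overline\Gamma_\rho\le\dim\Omega_\rho+\dim_K\ker Z_\pi\le\dim_K\ker Z_\rho.\]
Hence $\rho$ is tight.
\end{proof}

\subsection{From semistable points to grids}
\begin{proposition}\label{prop:fixed}
A $(\lambda|\mu)$-semistable matrix over $\Bbbk$ has a grid of type $(\lambda|\mu)$ over $\Bbbk[[t]]$.
\end{proposition}
\begin{proof}
Let $V=\bigoplus_aV_a\oplus\bigoplus_bV^b$, with $V_a=\Bbbk^{I_a}$ and $V^b=\Bbbk^{J_b}$. Subspaces of $V$ will always be direct sums of subspaces of these summands. For $l$ from $1$ to the largest entry of $(\lambda|\mu)$, define coordinate subspaces
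\[G_{a,l}=\langle e_i:\lambda_i<l\rangle\subseteq V_a,\qquad W_{b,l}=\langle e_j:\mu_j\ge l\rangle\subseteq V^b.\]
Let $\kappa$ be the number of these subspaces. Echelon forms show that
\begin{equation}\label{eq:deg}
\deg Y=\sum_{b,l}\dim(Y^b\cap W_{b,l})-\sum_{a,l}\dim Y_a/(Y_a\cap G_{a,l}).
\end{equation}

Consider increasing filtrations $L=(L(e))_{e\in\Z}$ running from $0$ to $V$. Define an operator $\Phi$ on them as follows. First, for $a=r,\dots,1$ and $b=1,\dots,s$, replace
\[(L_a(e),L^b(e))\quad\text{by}\quad\big(L_a(e)+Z_{ab}L^b(e),\ L^b(e)\cap Z_{ab}^{-1}L_a(e)\big).\]
Then, for each $G=G_{a,l}$ and each $W=W_{b,l}$ in turn, replace
\[L_a(e)\ \text{ by }\ L_a(e-1)+(L_a(e)\cap G),\qquad L^b(e)\ \text{ by }\ L^b(e)+(L^b(e+1)\cap W).\]

\noindent\emph{(A fixed point suffices)}: Attach to a filtration the lattice of series $\sum v_et^e$ with $v_e\in L(e)$. The first stage of $\Phi$ is then \eqref{eq:grid}, so it produces a grid. Choose a basis of $V_a$ adapted to the resulting filtration and to the chain $G_{a,l}$. The operation for $G_{a,l}$ multiplies by $t$ the lattice generators outside $G_{a,l}$. Similarly, the operation for $W_{b,l}$ divides by $t$ those in $W_{b,l}$. So if $\Phi L=L$, the grid has type $(\lambda|\mu)$.

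\smallskip\noindent
\emph{(Properties of $\Phi$)}: The operator preserves inclusions and commutes with shifts of the index. The space $(\Phi L)(e)$ depends only on $L(e-\kappa),\dots,L(e+\kappa)$. Let $d=\dim V$, and let $x_p=\min\{e:\dim L(e)\ge p\}$ for $1\le p\le d$ be the \emph{jumps} of $L$. The first stage fixes the jumps. Each later operation moves every jump by at most $1$, and changes their sum by $\operatorname{codim}G$ or $-\dim W$. So $\Phi$ changes $\sum x_p$ by $-\deg V$, which is $0$.

We find a fixed point by induction on $d$. For this we allow arbitrary spaces $V_a,V^b$ and arbitrary subspaces $G,W$, with semistability defined by \eqref{eq:deg} and $\deg V=0$. Subrepresentations inherit these data by intersection, and quotients by taking images. Degree is additive. On spaces contained in a subrepresentation $Y$, the operations agree with those of $Y$. On spaces containing $Y$, they agree with those of $V/Y$, by the modular law.

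\smallskip\noindent
\emph{(Case 1: some subrepresentation $0\ne Y\ne V$ has degree $0$)}: Both $Y$ and $V/Y$ are semistable, so they have fixed points $L'$ and $L''$. Shift them so that $L'(e)=Y$ for $e\ge-\kappa$ and $L''(e)=0$ for $e\le\kappa$. Let $L(e)$ be $L'(e)$ for $e\le0$, and the preimage of $L''(e)$ for $e\ge0$. Then $\Phi L=L$.

\smallskip\noindent
\emph{(Case 2: all such $Y$ have negative degree)}: We show that the jumps are bounded along an orbit. Put $h=\kappa d^2+d+1$. Let $\delta_p$ be the change of $x_p$ under $\Phi^h$, and let $\sigma_p=\delta_1+\dots+\delta_p$. Then $|\delta_p|\le\kappa h$ and $\sigma_d=0$.

Suppose $x_{p+1}-x_p>2\kappa h$. Before each of the $h$ iterations, the filtration is constant within distance $\kappa$ of the middle of this gap. Its value $Y$ there has dimension $p$. If $Y$ is not a subrepresentation, the iteration strictly lowers $\sum_b\dim Y^b$. If it is one, the iteration fixes $Y$ and changes $x_1+\dots+x_p$ by $-\deg Y\ge1$. The first alternative occurs at most $d$ times. Therefore $\sigma_p\ge(h-d)-\kappa d^2=1$.

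By summation by parts, $\Phi^h$ changes $\sum x_p^2$ by
\[\sum_p\delta_p^2-2\sum_{p<d}(x_{p+1}-x_p)\sigma_p.\]
Gaps of size at most $2\kappa h$ contribute a bounded amount. So the change is negative once the largest gap is large enough. Since $\sum x_p$ is fixed, this happens whenever $\sum x_p^2$ is large enough. Hence the orbit has bounded jumps.

The filtrations $\Lambda_q=\sum_{l\ge q}\Phi^lL$ decrease with $q$ and have bounded jumps. So they stabilize at some $\Lambda$. Since $\Phi$ preserves inclusions, $\Phi\Lambda_q\supseteq\Lambda_{q+1}$, and so $\Phi\Lambda\supseteq\Lambda$. These two filtrations have the same sum of jumps, so they are equal.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
Proposition~\ref{prop:topoint} gives a $(k\lambda|k\mu)$-semistable matrix $Z$ over a field $\Bbbk\supseteq\C$, with $\rank Z_\rho=\ad_\rho(M)$ for all $\rho$. It is also $(\lambda|\mu)$-semistable. Apply Proposition~\ref{prop:fixed} over this field, with a new variable $t$. Then apply Proposition~\ref{prop:tomatrix}.
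\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $\C[\X]$ is reduced, powers of a nonzero highest-weight vector are nonzero. This proves ``$\Leftarrow$''.

Suppose $c^\X_{k\lambda|k\mu}>0$, where we may assume $(\lambda|\mu)\ne0$. Let $J$ be an initial ideal of $I(\X)$ whose set of standard monomials is closed. By taking powers and using Theorem~\ref{thm:PSY}, the semigroup $\bigcup_{l\ge0}\cH_{l\lambda|l\mu}$ contains infinitely many standard matrices. It is finitely generated, by Gordan's lemma. If each generator had a multiple in $J$, only finitely many elements would be standard. So there are $l\ge1$ and $M\in\cH_{l\lambda|l\mu}$ with $z^M\notin\sqrt J$.

Theorem~\ref{thm:D} gives $M'\in\cH_{\lambda|\mu}$ with $M'\trianglelefteq M$. By Theorem~\ref{thm:C}, $M'$ is standard. By Theorem~\ref{thm:PSY}, $c^\X_{\lambda|\mu}>0$.

If $\X$ is irreducible, then $\C[\X]^\bU=S^\bU/I(\X)^\bU$ is a domain. It is finitely generated, by Section~\ref{sec:hw}. So its weights form a finitely generated semigroup. Every integer point of the cone they span is dominant and has a positive multiple in the semigroup. By saturation, the point itself lies in the semigroup.
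\end{proof}

\section{Final remarks}\label{sec:final}

Unlike the counting rule, saturation does not extend to all Levi-stable varieties. Our example uses the well-known gap between commutative and noncommutative rank for skew-symmetric $3\times3$ matrices; see \cite{FR}.

\begin{example}\label{ex:fail}
Let $\mathbf I=\mathbf J=\{0,3,6,9\}$. In terms of matrix units, put $K_1=E_{12}-E_{21}$, $K_2=E_{13}-E_{31}$ and $K_3=E_{23}-E_{32}$. Let $\X$ be the irreducible variety obtained by closing the $\bL$-orbit of
\[Z_0=\begin{bmatrix}K_1&\mathrm{Id}&\mathrm{Id}\\K_2&\mathrm{Id}&0\\K_3&0&\mathrm{Id}\end{bmatrix}.\]
Take $\lambda=\mu=(1^9)$. Highest-weight vectors of this weight are multilinear, and alternate in the rows of each $I_a$ and the columns of each $J_b$. Antisymmetrizing permutation monomials shows that they are spanned by the coefficients of $\det(y_{ab}Z_{ab})$, as a polynomial in scalars $y_{ab}$. At $Z_0$ this determinant vanishes, since its Schur complement is skew-symmetric of size $3$. So $c^\X_{\lambda|\mu}=0$.

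For $2\times2$ matrices $Y_{ab}$, the function $\det(Y_{ab}\otimes Z_{ab})$ is a semi-invariant of weight $(2\lambda|2\mu)$. Take $Y_{11}=E_{12}$, $Y_{21}=E_{21}$, $Y_{12}=Y_{13}=-\mathrm{Id}$, and all other $Y_{ab}=\mathrm{Id}$. Its value at $Z_0$ is
\[\det\Big(\sum_aY_{a1}\otimes K_a\Big)=\pm\det(Y_{11}Y_{21}-Y_{21}Y_{11})\ne0.\]
So $c^\X_{2\lambda|2\mu}>0$.
\end{example}

Irreducibility is needed for the semigroup property, as $\{z_{11}z_{12}=0\}\subset\Mat_{1,2}$ shows when $\bL$ is the torus. The proof of Theorem~\ref{thm:B} uses reducedness to pass to $\sqrt J$. We do not know whether $c^I_{k\lambda|k\mu}>0$ implies $c^I_{\lambda|\mu}>0$ for nonradical bicrystalline ideals.

\end{document}
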